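\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem*{notation}{Conventions and Notations}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\dimv}{\underline{\mathbf{dim}}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}

\begin{document}
\title{Affine Pavings of Quiver Flag Varieties by Shortening an Arm}
\author{Claude}
\date{Autonomous unpublished manuscript}

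\begin{abstract}
We prove by linear algebra that all partial flag varieties of representations of Dynkin quivers, strict or not, have affine pavings. An induction on the length of one arm of the quiver handles everything except five roots of $E_8$, which are treated together. The earlier argument of Zhou uses a formula to which we give a counterexample. Of Zhou's statements on affine quivers we recover type $\tilde A$ in full, but types $\tilde D$ and $\tilde E$ only in part.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
An affine paving of a complex variety $X$ is a sequence of closed subsets
$$\varnothing=X_0\subset X_1\subset\cdots\subset X_n=X$$
whose successive differences are affine spaces. We are concerned with the variety $\Flag(M)$ of partial flags, or of strict partial flags, of subrepresentations of a quiver representation $M$.

For quiver Grassmannians of indecomposable representations of Dynkin and affine quivers, pavings were found by Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR}; see also \cite{LW} for type $\tilde D$. Maksimau \cite{Mak} paved the flag varieties in types $A$ and $D$ and reduced type $E$ to indecomposable representations. Oriented cycles are treated in \cite{Sau,ES}. Zhou \cite[Theorem 1.1]{Zhou} states that $\Flag(M)$ is paved for all representations of Dynkin quivers and for all indecomposable representations of affine quivers, assuming in type $\tilde E$ the case of regular quasi-simple ones. We prove the following, where $\delta$ is the minimal positive imaginary root.

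\begin{theorem}\label{thm:intro}
The (strict) partial flag variety of a representation $M$ of a quiver $Q$ has an affine paving in each of these cases:
\begin{enumerate}[(1)]
\item $Q$ is Dynkin;
\item $Q$ is of type $\tilde A$ and $M$ is indecomposable;
\item $Q$ is of type $\tilde D$ or $\tilde E$ and $\dimv M\leqslant\delta$, as holds for every regular quasi-simple $M$;
\item $Q$ is of type $\tilde D$, $\tilde E_6$ or $\tilde E_7$, and $M$ is indecomposable and either has defect $\pm1$ or lies in a tube of maximal rank.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are Zhou's statements for these types at full strength, and part (3) establishes the hypothesis that Zhou assumes in type $\tilde E$. \textbf{We do not prove Zhou's statement for the remaining indecomposable representations of types $\tilde D$ and $\tilde E$.} We know of no valid proof in those cases. The arguments of \cite{Zhou} for type $E$ and for affine quivers rest on \cite[Theorem 3.3]{Zhou}, whose description of an image already fails for flags of length two in type $A_2$ (Example \ref{eg:counter}). For the same reason, the proof below appears to be the first complete one in type $E$.

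\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Type & Earlier work on flags & This article\\ \hline
$A,D$ & \cite{Mak}; strict flags in \cite{Zhou} & all representations\\ \hline
$E$ & stated in \cite{Zhou} & all representations\\ \hline
$\tilde A$ & \cite{Sau,ES} for cycles; stated in \cite{Zhou} & all indecomposables\\ \hline
$\tilde D,\tilde E$ & stated in \cite{Zhou}, conditionally for $\tilde E$ & parts (3) and (4) only\\ \hline
\end{tabular}
\vspace{1mm}
\caption{Scope of the results.}
\end{table}

The main idea is a count of subspaces. Suppose that the dimensions of $M$ along an arm of $Q$ are at most $1,2,3,\ldots$, and fix the dimension vector of the flag. At the leaf the flag cannot move. At the first vertex where it can move, the conditions coming from the leaf's side can be imposed by a shorter arm. If there is no such vertex, the flag is constant at the branch vertex and the variety splits as a product. In Dynkin type this leaves only five roots of $E_8$. The Dynkin proof needs neither the algebra of an extended quiver and its second extension groups, nor sectional morphisms, nor a case analysis over Auslander--Reiten quivers.

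Section \ref{sec:pre} fixes definitions. Section \ref{sec:main} describes flags in an extension; the method comes from \cite{CEFR} and was carried over to flags in \cite{Mak,Zhou}, and we give a direct proof with the correct image. Section \ref{sec:Dynkin} contains the induction, Section \ref{sec:six} the five roots, and Section \ref{sec:affine} the affine quivers.

\begin{notation}
The ground field is $K=\mathbb C$. Varieties are reduced, and the empty variety counts as paved. Representations are finite-dimensional. An arrow $\alpha$ goes from $s(\alpha)$ to $t(\alpha)$, and $\langle-,-\rangle$ is the Euler form. We call $M$ \emph{thin} if all $\dim M_i\leqslant1$, and \emph{rigid} if $\Ext^1(M,M)=0$. We use Gabriel's theorem, and the fact that the indecomposables $N_1,N_2,\ldots$ of a Dynkin quiver can be ordered so that $\Hom(N_k,N_l)=0$ for $k>l$ and $\Ext^1(N_k,N_l)=0$ for $k\leqslant l$; see \cite{Rin}. References to \cite{Zhou} follow the arXiv version.
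\end{notation}

\section{Preliminaries}\label{sec:pre}
\subsection{Flag varieties}
Fix $\varepsilon\in\{0,1\}$ and $d>\varepsilon$.

\begin{defn}[Flag variety]
The points of $\Flag(M)$ are the families $U$ of subspaces $U_i^1\subseteq\cdots\subseteq U_i^d\subseteq M_i$ such that
$$M_\alpha U_{s(\alpha)}^{r+\varepsilon}\subseteq U_{t(\alpha)}^{r}\qquad\text{for all arrows $\alpha$ and }1\leqslant r\leqslant d-\varepsilon.$$
These are the partial flags if $\varepsilon=0$ and the strict partial flags if $\varepsilon=1$. A \emph{piece} of $\Flag(M)$ is a nonempty subset obtained by fixing all $\dim U_i^r$.
\end{defn}

The pieces are open, closed and projective. If $M$ is thin, they are points. Taking annihilators identifies $\Flag(M)$ with the flag variety of the dual representation of $Q^{\mathrm{op}}$.

If $Q$ is a tree, it has a \emph{height function}: an integer function $h$ on the vertices with $h(t(\alpha))=h(s(\alpha))-1$ for all $\alpha$.

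\begin{lemma}\label{lem:strict}
If $Q$ is a tree, each piece for $\varepsilon=1$ is isomorphic to a piece for $\varepsilon=0$ and a larger $d$.
\end{lemma}
\begin{proof}
Put $U^r=U^1$ for $r<1$ and $U^r=U^d$ for $r>d$. The strict conditions are equivalent to $M_\alpha U_{s(\alpha)}^{r+1}\subseteq U_{t(\alpha)}^r$ for all $r\in\mathbb Z$. This says that $(U_i^{r+h(i)})_i$ is a subrepresentation for every $r$. Now let $r$ run through a sufficiently large finite interval.
\end{proof}

\begin{lemma}[See \cite{Wolf}]\label{lem:smooth}
If $M$ is rigid, every piece $P$ of $\Flag(M)$ is smooth and irreducible.
\end{lemma}
\begin{proof}
Consider pairs consisting of a representation on the spaces $M_i$ and a flag in it of the given dimensions. They form a vector bundle over a product of ordinary flag varieties. Its part over the open orbit of $M$ under $G=\prod_i GL(M_i)$ is $G\times^{\Aut M}P$, which is therefore smooth and irreducible. The claim follows because $\Aut M$ is connected.
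\end{proof}

\subsection{Pavings}
Products of paved varieties are paved. So is a variety with a finite filtration by closed subsets whose strata are paved. By an \emph{affine bundle} we mean a torsor under a vector bundle. Over an affine space it has a section, and is then trivial by the Quillen--Suslin theorem. Hence an affine bundle over a paved variety is paved.

\section{Reduction Theorem}\label{sec:main}
Let $0\to X\to Y\to S\to0$ be an exact sequence whose class spans $\Ext^1(S,X)$. A flag $U$ of $Y$ has an image $W\in\Flag(S)$ and an intersection $V=U\cap X\in\Flag(X)$. Fixing the pieces that contain $W$ and $V$ defines a \emph{stratum} of $\Flag(Y)$. The dimensions of $U\cap X$ are upper semicontinuous, so these are the strata of a filtration by closed subsets.

The spaces $\Hom(S,X)$ and $\Ext^1(S,X)$ are the kernel and cokernel of
$$\partial\colon C^0=\bigoplus_i\Hom(S_i,X_i)\longrightarrow C^1=\bigoplus_\alpha\Hom(S_{s(\alpha)},X_{t(\alpha)}),$$
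where $(\partial g)_\alpha=X_\alpha g_{s(\alpha)}-g_{t(\alpha)}S_\alpha$. For $W\in\Flag(S)$ and $V\in\Flag(X)$ put
\begin{align*}
C^0_{W,V}&=\{g\in C^0\mid g_iW_i^r\subseteq V_i^r\text{ for all }i,r\},\\
C^1_{W,V}&=\{g\in C^1\mid g_\alpha W_{s(\alpha)}^{r+\varepsilon}\subseteq V_{t(\alpha)}^r\text{ for all }\alpha,r\}.
\end{align*}
These form vector bundles on each product of pieces, and $\partial C^0_{W,V}\subseteq C^1_{W,V}$.

If $\Ext^1(S,X)\neq0$, let $\xi$ be a linear form on $C^1$ with kernel $\partial C^0$, and call $(W,V)$ \emph{obstructed} if $\xi(C^1_{W,V})=0$. This is a closed condition. If $\Ext^1(S,X)=0$, no pair is called obstructed.

\begin{theorem}\label{thm:main}
Each stratum of $\Flag(Y)$ is an affine bundle over the set of unobstructed pairs in the corresponding product of pieces. Its rank is
$$\langle\dimv S,\dimv X\rangle+\dim C^1_{W,V}-\dim C^0_{W,V}.$$
\end{theorem}
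\begin{proof}
Write $Y_i=X_i\oplus S_i$ and $Y_\alpha=\left(\begin{smallmatrix}X_\alpha&\eta_\alpha\\0&S_\alpha\end{smallmatrix}\right)$ with $\eta\in C^1$. The families of flags of vector spaces inducing $(W,V)$ are
$$U_i^r=\{(v+g_iw,w)\mid v\in V_i^r,\ w\in W_i^r\},\qquad g\in C^0/C^0_{W,V}.$$
Such a family lies in $\Flag(Y)$ exactly when $\partial g+\eta\in C^1_{W,V}$. So the stratum is the solution set of $\bar\partial g=-\bar\eta$ for the map of vector bundles
$$\bar\partial\colon C^0/C^0_{W,V}\longrightarrow C^1/C^1_{W,V}.$$
At every point, $\eta$ spans the cokernel of $\bar\partial$. Hence a solution exists exactly where $\bar\partial$ is onto, that is, at the unobstructed pairs. Over this open set the solutions form a torsor under the vector bundle $\ker\bar\partial$.
\end{proof}

\begin{eg}\label{eg:counter}
Take the quiver $1\to2$, the nonsplit sequence with $X=S(2)$, $Y=P(1)$, $S=S(1)$, and $d=2$, $\varepsilon=0$. Then $\Flag(S)\times\Flag(X)$ has nine points. In the notation of \cite[Theorem 3.3]{Zhou} we have $X_S=0$ and $S^X=S$, so that theorem says that only $W=(S,S)$, $V=(0,0)$ fails to lift. But $\Flag(Y)$ has just six points. For instance, $W=(0,S)$, $V=(0,0)$ does not lift either. The proof of \cite[Lemma 3.9]{Zhou} identifies $\tau\Phi(S)$ with $\Phi(\tau S)$; here these modules have dimensions $1$ and $2$.
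\end{eg}

\begin{lemma}\label{lem:local}
If the sequence stays nonsplit when pushed out to a quotient $X'$ of $X$, then $(W,V)$ is obstructed if and only if $(W,V')$ is, where $V'$ is the image of $V$. The same holds for pullback to $S'\subseteq S$ and the pair $(W\cap S',V)$.
\end{lemma}
\begin{proof}
The surjection $\Ext^1(S,X)\to\Ext^1(S,X')$ is an isomorphism, so $\xi$ is pulled back from the form for $(S,X')$. Each $X_i\to X_i'$ has a linear section respecting the flags, so $C^1_{W,V}\to C^1_{W,V'}$ is onto. The second statement is dual.
\end{proof}

\begin{defn}[Chain]
A \emph{chain} with factors $S_p,\ldots,S_q$ is a filtration $M=M^{(p)}\supset\cdots\supset M^{(q+1)}=0$ with $S_k=M^{(k)}/M^{(k+1)}$ such that, for $k<q$, the space $\Ext^1(S_k,M^{(k+1)})$ is one-dimensional and the extension $M^{(k)}/M^{(k+2)}$ of $S_k$ by $S_{k+1}$ does not split.
\end{defn}

\begin{corollary}\label{cor:chain}
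Let $M$ have a chain with $p<q$ in which $S_p,\ldots,S_{q-1}$ are thin. Suppose that for each $W\in\Flag(S_{q-1})$ the set of $V\in\Flag(S_q)$ with $(W,V)$ unobstructed is paved. Then $\Flag(M)$ is paved. In particular, a representation having a chain with thin factors has a paved flag variety.
\end{corollary}
\begin{proof}
For $k<q$ and $W$ in the finite set $\Flag(S_k)$, let $\Sigma_k(W)\subseteq\Flag(M^{(k)})$ consist of the flags with image $W$. Piece by piece, it is an affine bundle over the set of $V\in\Flag(M^{(k+1)})$ with $(W,V)$ unobstructed. For $k=q-1$ this set is paved by assumption. For $k<q-1$ it is a union of sets $\Sigma_{k+1}(W')$, by Lemma \ref{lem:local}. Descending induction on $k$ finishes the proof.
\end{proof}

\section{Application: Dynkin Quivers}\label{sec:Dynkin}

\begin{theorem}\label{thm:Dynkin}
If $M$ is a representation of a Dynkin quiver, then $\Flag(M)$ is paved.
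\end{theorem}

By Lemma \ref{lem:strict} we may take $\varepsilon=0$ in this section and the next.

\begin{lemma}\label{lem:tail}
Let $Q$ be a tree and $P$ a piece of $\Flag(M)$ on which the flag $U_i$ at a vertex $i$ is constant. Then $P\cong\prod_jP_j$, where $j$ runs through the neighbours of $i$ and $P_j$ is a piece for the following quiver: the component of $Q\setminus\{i\}$ containing $j$, with a path of $l_j\geqslant0$ new vertices attached at $j$. If $U_j$ is not constant on $P$, then $l_j\leqslant\dim M_j-2$.
\end{lemma}
\begin{proof}
Since $Q$ is a tree, $P$ is the product of the varieties $P_j$ of flags on the components that have the prescribed dimensions and are compatible with $U_i$. To describe $P_j$ we may assume, by duality, that the arrow is $\alpha\colon i\to j$. Compatibility means $D^r\subseteq U_j^r$ for the fixed subspaces $D^r=M_\alpha U_i^r$.

Discard the conditions with $D^r=0$ or $U_j^r=M_j$. Among those with the same $\dim U_j^r$ keep the last, and then among those with the same $D^r$ keep the first. What remains is an equivalent system
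$$E_k\subseteq U_j^{r_k}\quad(1\leqslant k\leqslant l),\qquad 0\neq E_1\subsetneq\cdots\subsetneq E_l,\qquad U_j^{r_1}\subsetneq\cdots\subsetneq U_j^{r_l}\subsetneq M_j.$$
If $l\geqslant\dim M_j-1$, then $E_k=U_j^{r_k}$ has dimension $k$ for every $k$, and $U_j$ is constant.

Attach the path $E_1\hookrightarrow\cdots\hookrightarrow E_l\hookrightarrow M_j$. Let $m(r)$ be the number of $k$ with $r_k\leqslant r$, and put $E_0=0$. In $E_k$, prescribe the dimension of $E_{\min(k,m(r))}$ for the $r$-th subspace. That subspace is then forced to equal $E_{\min(k,m(r))}$, and the conditions imposed on $U_j$ are exactly the ones above.
\end{proof}

An \emph{arm} of a tree is a path $i_1,\ldots,i_p=e$ from a leaf to a branch vertex whose other vertices have valency two.

\begin{proposition}\label{prop:arm}
Let $Q$ be a tree with an arm on which $\dim M_{i_k}\leqslant k$ for $1\leqslant k\leqslant p$. Then each piece $P$ of $\Flag(M)$ is isomorphic to one of the following:
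\begin{enumerate}[(a)]
\item a piece for a quiver whose graph arises from that of $Q$ by shortening or removing this arm;
\item a product of pieces for the components of $Q\setminus\{e\}$, each with a path attached at the neighbour of $e$.
\end{enumerate}
\end{proposition}
\begin{proof}
The flag at $i_1$ is constant on $P$. If the flag at $e$ is constant, Lemma \ref{lem:tail} gives (b). Otherwise let $i_{k+1}$ be the first vertex of the arm where the flag is not constant. Lemma \ref{lem:tail}, applied at $i_k$, replaces $i_1,\ldots,i_k$ by at most $(k+1)-2$ vertices. This gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Dynkin}, given Theorem \ref{thm:six}]
A decomposable $M$ can be written as $X\oplus S$ with $X,S\neq0$ and $\Ext^1(S,X)=0$. So for each quiver, Theorem \ref{thm:main} reduces the problem to indecomposable $M$. In type $A$ these are thin, which settles type $A$ in every rank.

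For types $D$ and $E$ we use induction on the number of vertices. In Proposition \ref{prop:arm}, the quiver in (a) is a smaller Dynkin quiver and those in (b) have type $A$. It therefore suffices to find an arm with $\dim M_{i_k}\leqslant k$. The highest roots of $D_n$, $E_6$ and $E_7$ have coefficients $(1,2)$, $(1,2,3)$ and $(1,2,3,4)$ along an arm, so these types are done.

In type $E_8$ take the long arm, and put $m_1=\dim M_{i_1}$ and $m_k=\dim M_{i_k}-\dim M_{i_{k-1}}$ for $2\leqslant k\leqslant5$. If the bound fails, some $m_k$ is at least $2$, and $M$ is not thin. For $k<l$, the number $m_k-m_l$ is the Cartan pairing of $\dimv M$ with the thin root supported on $i_k,\ldots,i_{l-1}$. Distinct positive roots pair to $0$ or $\pm1$. Hence all five $m_l$ are positive and $\dim M_e\geqslant6$. As $6$ is the coefficient of the highest root at $e$, we are in the situation of Theorem \ref{thm:six}.
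\end{proof}

\section{Affine paving for the five largest roots of \texorpdfstring{$E_8$}{E8}}\label{sec:six}

\begin{theorem}\label{thm:six}
Let $Q$ be of type $E_8$ with branch vertex $e$. If $M$ is indecomposable and $\dim M_e=6$, then $\Flag(M)$ is paved.
\end{theorem}

There are exactly five such $M$ \cite[Planche VII]{Bou}. We give each a chain whose factors are thin, except for one plane in one factor. Each neighbouring factor can obstruct one point in the projective line of that plane. The only difficulty is to avoid removing both points.

\subsection{The chain}
Label the arms $c_1,c_2,c_3,c_4,e$ and $a,e$ and $b_2,b_1,e$. Let $h$ be the height function with $h(e)=0$. Define $\varphi(i,t)$ by the following table, together with $\varphi(i,-t)=\varphi(i,t)$ and $\varphi(i,t)=0$ for $t>14$. It is the starting function at $c_1$, compare \cite{Bon}.
$$\begin{array}{c|ccccccccccccccc}
t&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
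c_1&0&&0&&1&&0&&0&&0&&0&&1\\
c_2&&0&&1&&1&&0&&0&&0&&1&\\
c_3&0&&1&&1&&1&&0&&0&&1&&0\\
c_4&&1&&1&&1&&1&&0&&1&&0&\\
e&2&&1&&1&&1&&1&&1&&0&&0\\
a&&1&&0&&1&&0&&1&&0&&0&\\
b_1&&1&&1&&0&&1&&1&&0&&0&\\
b_2&0&&1&&0&&0&&1&&0&&0&&0
\end{array}$$
Except at $(i,t)=(c_1,\pm15)$, the sum $\varphi(i,t-1)+\varphi(i,t+1)$ equals the sum of $\varphi(j,t)$ over the neighbours $j$ of $i$.

Put $\beta_k(i)=\varphi(i,h(i)+2k)$, and define $m\geqslant5$ by $h(c_1)+2m=14$. The recursion says that $\langle\beta_k,\gamma\rangle=-\langle\gamma,\beta_{k+1}\rangle$ for all $\gamma$ and $-4\leqslant k<m$. Also, $\beta_m$ is the dimension vector of the projective $P(c_1)$. Hence
$$\langle\beta_k,\beta_{k-n}\rangle=\langle\beta_m,\beta_{m-n}\rangle=\varphi(c_1,14-2n)\qquad(-4\leqslant k-n\leqslant k\leqslant m).$$
For $k,l\in[-4,4]$ with $|k-l|\leqslant4$, it follows that $\langle\beta_k,\beta_l\rangle$ is $1$ if $l=k$, is $-1$ if $l=k+1$, and is $0$ otherwise.

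So $\beta_k$ is the dimension vector of an indecomposable $S_k$; we write $S_{k,i}$ for its space at $i$. Between indecomposables, $\Hom$ and $\Ext^1$ are not both nonzero. Thus any five consecutive $S_k$ have no maps between distinct members, and their only extensions are $\Ext^1(S_k,S_{k+1})=K$.

For $-4\leqslant p\leqslant q\leqslant4$ with $q-p\leqslant4$, successive nonsplit extensions now give a representation $M[p,q]$ having a chain with factors $S_p,\ldots,S_q$. (These representations form wings in the sense of \cite{Rin}.) A nonsplit extension of $\Hom$-orthogonal bricks is a brick, so $M[p,q]$ is indecomposable, and therefore rigid.

The five representations $M[q-4,q]$, $0\leqslant q\leqslant4$, have dimension $6$ at $e$. They are distinct, since $\langle\beta_k,\dimv M[q-4,q]\rangle$ is $1$ for $k=q$ and $0$ for $0\leqslant k<q$. So $M$ is one of them. Duality replaces $h$ by $-h$ and $q$ by $4-q$, so we may assume $q\leqslant2$.

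Put $T_q=M[0,q]$. Fix $W_{-1}\in\Flag(S_{-1})$. For a piece $P$ of $\Flag(T_q)$, let $P^\circ$ be the open set of $U$ such that $(W_{-1},U)$ is unobstructed. By Lemma \ref{lem:local}, this condition depends only on the image of $U$ in $S_0$. Corollary \ref{cor:chain}, applied to the factors $S_{q-4},\ldots,S_{-1},T_q$, reduces Theorem \ref{thm:six} to the following claim:
\begin{equation}\label{eq:goal}
P^\circ\text{ is paved for every piece $P$ of $\Flag(T_0)$, $\Flag(T_1)$ or $\Flag(T_2)$.}
\end{equation}

\subsection{The obstructions}
Each $S_k$ is supported on a subtree containing $e$, and its maps inside this subtree are nonzero. All its spaces have dimension at most one, except $S_{0,e}=K^2$. For a neighbour $x$ of $e$, let $\ell_x\subset S_{0,e}$ be the image or kernel of the arrow joining $x$ and $e$. These three lines are distinct, since otherwise $S_0$ would decompose.

A piece of $\Flag(S_0)$ is thus a point, or the projective line of all $\ell\subset K^2$. On such a line, being obstructed with a given flag of $S_{-1}$ or of $S_1$ is a linear condition on $\ell$. It holds nowhere, at one point, or everywhere. This proves \eqref{eq:goal} for $T_0$.

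For a pair $(S,X)$, call an arrow $\alpha$ \emph{active} if $S_{s(\alpha)}\neq0\neq X_{t(\alpha)}$. By the trace pairing, $\xi$ is a family of maps $\xi_\alpha\colon X_{t(\alpha)}\to S_{s(\alpha)}$. The equation $\xi\partial=0$ becomes the relation familiar from preprojective algebras (compare \cite{GLS}):
\begin{equation}\label{eq:mesh}
\sum_{s(\alpha)=i}\xi_\alpha X_\alpha=\sum_{t(\alpha)=i}S_\alpha\xi_\alpha\qquad\text{for every vertex }i.
\end{equation}

\begin{lemma}\label{lem:xi}
For $(S,X)=(S_k,S_{k+1})$ with $k\in\{0,1\}$, we have $\xi_\alpha\neq0$ for every active arrow. If $k=0$ and $\alpha\colon e\to x$, the image of $\xi_\alpha$ is $\ell_x$.
\end{lemma}
\begin{proof}
On each arm the active arrows form a path starting at $e$. If $k=0$ and the first arrow is $\alpha\colon e\to x$, it is the only active one, because $\varphi(i,0)=0$ for $i\neq e$. Then \eqref{eq:mesh} at $x$ reads $S_\alpha\xi_\alpha=0$. On any other arm, where two active arrows meet, the structure maps in \eqref{eq:mesh} are isomorphisms of lines. So on each arm the active $\xi_\alpha$ are all zero or all nonzero.

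In the relation at $e$, the term of an active arrow vanishes only if its $\xi_\alpha$ does. For $k=1$ there are two such terms, since $\varphi(a,3)=0$. For $k=0$ there are three, with images in the three distinct lines $\ell_x$. In both cases, if one term vanishes then all do, and this would give $\xi=0$.
\end{proof}

\begin{lemma}\label{lem:tight}
In Theorem \ref{thm:main}, suppose that $\Hom(S,X)=0$ and $\Ext^1(S,X)\neq0$. Let $(W,V)$ be unobstructed with $\dim C^1_{W,V}\leqslant1$. Then $C^0_{W,V}=0$, and the corresponding stratum has rank zero and is open in $\Flag(Y)$.
\end{lemma}
\begin{proof}
The injective map $\partial$ sends $C^0_{W,V}$ into $C^1_{W,V}\cap\ker\xi=0$. So $C^0_{W,V}=0$, and the rank is $-1+1-0$. Moreover $V_i^r\neq0$ now forces $W_i^r=S_i$. Thus every $\dim(U_i^r\cap X_i)$ is as small as possible on the stratum, which is an open condition.
\end{proof}

\subsection{The critical pieces}
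We stratify by the sequences $0\to S_1\to T_1\to S_0\to0$ and $0\to S_2\to T_2\to T_1\to0$. Call a piece of $\Flag(T_1)$ \emph{critical} if it has a stratum over $L\times\{W_1\}$, where $L\cong\bP^1$ is a piece of $\Flag(S_0)$ and exactly one pair is obstructed. Call a piece of $\Flag(T_2)$ \emph{critical} if it has a stratum over $P\times\{W_2\}$, where $P$ is a critical piece of $\Flag(T_1)$ and some but not all pairs are obstructed.

\begin{lemma}\label{lem:critical}
A critical piece $P$ is isomorphic to $\bP^1$, and $P^\circ$ is $\varnothing$, $\bA^1$ or $\bP^1$.
\end{lemma}
\begin{proof}
For a flag $W_k$ of $S_k$ and a vertex $i$ with $S_{k,i}\neq0$, let $\theta_k(i)\in\{1,\ldots,d+1\}$ be the first step at which the flag fills $S_{k,i}$, step $d+1$ being the whole space. If $S_{l,j}$ is a line, a nonzero map $S_{k,i}\to S_{l,j}$ respecting the flags exists exactly when $\theta_k(i)\geqslant\theta_l(j)$. On $L$, let $u<\theta_0(e)$ be the step at which the line $\ell$ appears.

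\emph{Step 1: a critical piece $P$ of $\Flag(T_1)$.} The space $C^1_{W_0,W_1}$ is a direct sum over the arrows, and $\xi$ kills every summand at the obstructed point of $L$. By Lemma \ref{lem:xi}, a summand can be nonzero only for an arrow $e\to x$. In that case it consists of the maps killing $\ell$, and the obstructed point is $\ell=\ell_x$. The other points are unobstructed and the lines $\ell_x$ are distinct, so this happens for exactly one $x$. Since $\ell$ varies freely on $L$, we have
$$\theta_0(x)\leqslant u<\theta_1(x)\leqslant\theta_0(e).$$
By Lemma \ref{lem:tight}, $C^0_{W_0,W_1}=0$ and the stratum is an open subset $L\setminus\{\ell_x\}\cong\bA^1$ of $P$. By Lemma \ref{lem:smooth}, $P=\bA^1\cup\{\infty\}\cong\bP^1$.

To find $\infty$, take $\ell=\ell_x$ and exchange the values $\theta_0(x)$ and $\theta_1(x)$. The results $W_0',W_1'$ are flags of subrepresentations. Indeed, $e\to x$ kills $\ell_x$; and by column $0$ of the table, no other arrow in the support of $S_0$ enters $x$, and no arrow in the support of $S_1$ leaves $x$. All maps $S_{0,e}\to S_{1,x}$ now respect the flags, so $(W_0',W_1')$ is unobstructed. It lifts to a point of $P\setminus\bA^1$, which must be $\infty$.

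\emph{Step 2: a critical piece $P'$ of $\Flag(T_2)$.} Let $P$ and $W_2$ be as in the definition, and keep the notation of Step 1. Being obstructed with $W_2$ is a closed condition on $P$, and it is constant on $\bA^1$ by Lemma \ref{lem:local}. So it holds exactly at $\infty$. By Lemma \ref{lem:xi}, $C^1_{W_1',W_2}=0\neq C^1_{W_1,W_2}$. The flags $W_1$ and $W_1'$ differ only at $x$. Hence $C^1_{W_1,W_2}$ is one-dimensional, supported on an arrow $x\to y$, and
\begin{equation}\label{eq:times}
\theta_0(y)\leqslant\theta_0(x)<\theta_2(y)\leqslant\theta_1(x).
\end{equation}
Lemma \ref{lem:tight} gives $C^0_{W_1,W_2}=0$.

We claim that $C^1_{W_0,W_2}=0$ for $W_0\in L$. That is, $\theta_0(i)<\theta_2(j)$ for every arrow $i\to j$ with $S_{0,i}\neq0\neq S_{2,j}$. For $i=x$ this is in \eqref{eq:times}. For $i\neq x$, the vanishing found so far gives
\begin{align*}
\theta_0(i)<\theta_1(i)<\theta_2(j)&\qquad\text{if }S_{1,i}\neq0,\\
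\theta_0(i)<\theta_1(j)<\theta_2(j)&\qquad\text{if }S_{1,i}=0\text{ and }S_{1,j}\neq0.
\end{align*}
Suppose that $S_{1,i}=S_{1,j}=0$. The end of the arrow nearer to $e$ is then not a leaf, and lies in the supports of $S_0$ and $S_2$ but not of $S_1$. By the table it is $c_3$, with $h(c_3)=-2$. The other end is $c_2$, and $\varphi(c_2,\pm1)=0$ contradicts $S_{0,i}\neq0\neq S_{2,j}$. This proves the claim.

For $U\in\bA^1\subset P$, restriction to $S_1$ therefore embeds $C^1_{U,W_2}$ into $C^1_{W_1,W_2}$. Lemmas \ref{lem:tight} and \ref{lem:smooth} give $P'=\bA^1\cup\{\infty'\}\cong\bP^1$. To find $\infty'$, start from $W_0',W_1',W_2$ and also exchange $\theta_0(y)$ and $\theta_2(y)$. By \eqref{eq:times} and $\varphi(c_2,\pm1)=0$, we again get flags of subrepresentations. The arrows $e\to x$ and $x\to y$ show that both consecutive pairs are unobstructed. So the three flags lift to $\infty'$.

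\emph{Step 3: the open subset.} In both cases, the flag induced on $S_{0,e}$ has the same dimensions at all points of the piece, and its line $\ell$ takes every value exactly once. Being obstructed with $W_{-1}$ amounts to one condition for each arrow. For arrows not ending at $e$, the condition is constant on $\bA^1$. For arrows ending at $e$, it is a linear condition on $\ell$, the same on the whole piece. The obstructed set is closed. If it meets $\bA^1$ and is not the whole piece, then one of the linear conditions is nontrivial, so the set is a single point. If it misses $\bA^1$, it also has at most one point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
It remains to prove \eqref{eq:goal} for pieces that are not critical.

Let $P$ be such a piece of $\Flag(T_1)$. Each nonempty stratum is an affine bundle over a whole piece $L$ of $\Flag(S_0)$, and meets $P^\circ$ in an affine bundle over $L^\circ$. So $P^\circ$ is paved. It stays paved after removing the flags obstructed with a given $W_2\in\Flag(S_2)$, since by Lemma \ref{lem:local} these form a union of strata.

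Let $P'$ be a piece of $\Flag(T_2)$ that is not critical. Its stratum over $P\times\{W_2\}$ meets $(P')^\circ$ in an affine bundle over the set of $U\in P^\circ$ with $(U,W_2)$ unobstructed. If $P$ is not critical, we have just paved this set. If $P$ is critical, the set is empty or equal to $P^\circ$, and Lemma \ref{lem:critical} applies.
\end{proof}

\section{Application: Affine Quivers}\label{sec:affine}
We use the following facts on affine quivers without oriented cycles \cite{DR,CB}. An indecomposable $M$ is preprojective, regular or preinjective according as its defect $\langle\delta,\dimv M\rangle=-\langle\dimv M,\delta\rangle$ is negative, zero or positive. Subrepresentations of preprojectives are preprojective, and $\Ext^1(M,S)=0$ for $M$ preprojective and $S$ regular. A subrepresentation of a regular representation has defect at most zero, with equality only if it is regular. The regular indecomposables lie in tubes and are uniserial there. The dimension vectors of the quasi-simples of a tube add up to $\delta$. Finally, $\Ext^1(S,X)$ is dual to $\Hom(X,\tau S)$. For an oriented cycle, every indecomposable lies in a tube, and the statements about tubes and duality still hold.

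\begin{proof}[Proof of Theorem \ref{thm:intro}(3)]
By Lemma \ref{lem:strict} we may take $\varepsilon=0$. Along the arm starting at an extending vertex, $\delta$ has coefficients $1,2,\ldots,p$. So Proposition \ref{prop:arm} applies. The quiver in (a) is Dynkin, and those in (b) have type $A$ or $D$. Now use Theorem \ref{thm:Dynkin}.
\end{proof}

Call a tube \emph{thin} if its quasi-simples are thin. The filtrations in the next proof are of the kind used for Grassmannians in \cite[Section 6]{CEFR}.

\begin{theorem}\label{thm:affine}
Suppose that $Q$ has a thin tube $\mathcal T$. If $M$ is indecomposable and lies in $\mathcal T$ or has defect $\pm1$, then $\Flag(M)$ is paved.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:chain} it is enough to find a chain with thin factors. For $M\in\mathcal T$ the composition series in $\mathcal T$ is one, because $\dim\Hom(X,\tau S)\leqslant1$ when $X$ is uniserial and $S$ is quasi-simple.

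In the other case we may assume, by duality, that $M$ has defect $-1$. Summing over the quasi-simples $S$ of $\mathcal T$ gives
$$\sum_S\dim\Hom(M,S)=\langle\dimv M,\delta\rangle=1.$$
Let $f\colon M\to S$ be the resulting nonzero map. If $f$ is injective, $M$ is thin. Otherwise $X=\ker f$ has defect at most $-1$ and $f(M)$ has defect at most $0$, so both are equalities. Thus $X$ is indecomposable of defect $-1$, and $f$ is onto.

The space $\Ext^1(S,X)\cong\Hom(X,\tau S)^*$ is nonzero because $M$ is indecomposable. By the displayed formula for $X$, it is one-dimensional, and the map attached to $X$ goes to $\tau S$. The image $X'$ of that map has $\Hom(X',\tau S)\neq0$. So the surjection $\Ext^1(S,X)\to\Ext^1(S,X')$ is an isomorphism. Repeating the construction with $X$ produces the chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}(2) and (4)]
In type $\tilde A$ we have $\delta=(1,\ldots,1)$. So all tubes are thin, and all indecomposables outside them have defect $\pm1$.

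In types $\tilde D_n$, $\tilde E_6$ and $\tilde E_7$, the tubes of maximal rank ($n-2$, $3$ and $4$) are thin for the orientations tabulated in \cite[Section 6]{DR}. Reflection at a sink $i$ replaces $\dim S_i$ by $\dim(\tau S)_i$ and leaves the other dimensions unchanged. Hence these tubes are thin for every orientation. In all cases Theorem \ref{thm:affine} applies.
\end{proof}

For the other indecomposables of types $\tilde D$ and $\tilde E$, Theorem \ref{thm:main} remains available. But once many factors of a chain are not thin, the obstructions at consecutive steps interact, and we do not know how to pave the result. These cases of \cite[Theorem 1.1]{Zhou} are neither proved nor refuted here.

\begin{thebibliography}{99}
\bibitem{Bon} K. Bongartz, \emph{Critical simply connected algebras}, Manuscripta Math. 46 (1984), 117--136.
\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, 1968.
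\bibitem{CEFR} G. Cerulli Irelli, F. Esposito, H. Franzen and M. Reineke, \emph{Cell decompositions and algebraicity of cohomology for quiver Grassmannians}, Adv. Math. 379 (2021); arXiv:1804.07736.
\bibitem{CB} W. Crawley-Boevey, \emph{Lectures on representations of quivers}, lecture notes, 1992.
\bibitem{DR} V. Dlab and C. M. Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. 6 (1976), no. 173.
\bibitem{ES} J. N. Eberhardt and C. Stroppel, \emph{Motivic Springer theory}, arXiv:2109.00305.
\bibitem{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Semicanonical bases and preprojective algebras II: a multiplication formula}, Compos. Math. 143 (2007), 1313--1334.
\bibitem{LW} O. Lorscheid and T. Weist, \emph{Quiver Grassmannians of extended Dynkin type $D$, Part 1: Schubert systems and decompositions into affine spaces}, Mem. Amer. Math. Soc. 261 (2019), no. 1258.
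\bibitem{Mak} R. Maksimau, \emph{Flag versions of quiver Grassmannians for Dynkin quivers have no odd cohomology}, arXiv:1909.04907.
\bibitem{Rin} C. M. Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Math. 1099, Springer, 1984.
\bibitem{Sau} J. Sauter, \emph{Cell decompositions of quiver flag varieties for nilpotent representations of the oriented cycle}, preprint, 2016.
\bibitem{Wolf} S. Wolf, \emph{A geometric version of BGP reflection functors}, arXiv:0908.4244.
\bibitem{Zhou} X. Zhou, \emph{Affine pavings of quiver flag varieties}, arXiv:2206.00444.
\end{thebibliography}
\end{document}
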